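# A short proof of the Schauder estimates for space-time master equations in bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the interior and global Schauder estimates of Biswas and Stinga for $(\partial_t-\operatorname{div}A(x)\nabla)^su=f$, including the boundary asymptotics, under the same hypotheses on the coefficients. Mollifying the scalar kernel $\tau^{s-1}$ in the semigroup formula for $u$ gives the time regularity at once. It also reduces the space regularity to one elementary lemma on uniformly elliptic equations. No extension problem and no compactness argument is used.

## 1. Introduction

### 1.1 Previous results

The estimates below are due to Biswas and Stinga [BS, Theorems 1.1–1.6], who built on the elliptic work of Caffarelli and Stinga [CS]. To my knowledge, theirs is the only proof in this generality. It uses:

- the extension problem of [BDS];
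- energy estimates and regularity theory for degenerate parabolic equations;
- a compactness argument, followed by several iterations;
- estimates for the extensions of half-space solutions;
- a new parabolic Campanato theorem.

Schauder theory for the extended equation was developed further in [AFV].

Direct proofs are known in special cases. For $(\partial_t-\Delta)^s$ on the whole space, where the kernel is explicit, see [ST], [CGL] and the simplified treatment in [GSX]. In the stationary case, Grubb [Gb] uses interpolation. That argument needs smoother coefficients and domains, and loses an arbitrarily small amount in the exponent for Hölder data.

### 1.2 Setting

Let $0<s<1$, let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain, and put $d(x)=\operatorname{dist}(x,\partial\Omega)$. Let $A(x)$ be real, symmetric, bounded, measurable and uniformly elliptic. Put $V=H^1_0(\Omega)$ in the Dirichlet case and $V=H^1(\Omega)$ in the Neumann case. For a vector field $F\in L^2$, define $\operatorname{div}F\in V^*$ by $\psi\mapsto-\int F\cdot\nabla\psi$. Set
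$$L=-\operatorname{div}A\nabla,\qquad P_\tau=e^{-\tau L},\qquad H=\partial_t+L.$$

Let $(\varphi_j)$ be an orthonormal eigenbasis of $L$ with eigenvalues $\lambda_j$, and write $u_j(t)=\int u(t,x)\varphi_j(x)\,dx$. A function $\zeta(H)$ acts by multiplying the Fourier transform $\widehat{u_j}(\xi)$ by $\zeta(i\xi+\lambda_j)$.

Fix $I=(T_1,T_2)$, a small $\delta\in(0,1]$, and $J=(T_1+\delta,T_2)$. Throughout, $u\in L^2(\mathbb R\times\Omega)$ solves
$$H^su=f\quad\text{in }I\times\Omega,$$
meaning that $(\partial_t+\lambda_j)^su_j=f_j$ in $\mathcal D'(I)$ for every $j$. This includes the weak solutions of [BS]. Under their conventions (zero spatial mean in the Neumann case), $\|u\|_{L^2}\le C\|u\|_{\operatorname{Dom}(H^s)}$.

We write $\mathcal C^\gamma$ for the parabolic Hölder space $C^{\gamma/2,\gamma}_{t,x}$ of [BS]. For $0<\gamma<1$ it consists of the bounded $\gamma$-Hölder functions for the metric $|t-t'|^{1/2}+|x-x'|$. For $1<\gamma<2$ its norm is
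$$\|u\|_\infty+\|\nabla u\|_{\mathcal C^{\gamma-1}}+\sup_x\,[u(\cdot,x)]_{C^{\gamma/2}}.$$

Let $O\subset\mathbb R^n$ be open. We call $(A,\Omega)$ **$\gamma$-regular in $O$** in the following cases:

- $0<\gamma<1$, $A$ is continuous on $O\cap\overline\Omega$, and $O\cap\partial\Omega$ is $C^1$;
- $1<\gamma<2$, $A\in C^{\gamma-1}(O\cap\overline\Omega)$, and $O\cap\partial\Omega$ is $C^{1,\gamma-1}$.

### 1.3 Statements

**Theorem 1.** *Let $\gamma\in(0,2)\setminus\{1\}$, let $(A,\Omega)$ be $\gamma$-regular in $O$, and let $K\subset O\cap\overline\Omega$ be compact. Assume one of the following.*

*(a) $f\in L^p(I\times\Omega)$, $2\le p\le\infty$, and $\gamma=2s-(n+2)/p$.*

*(b) $f\in\mathcal C^\alpha(I\times\Omega)$, $0<\alpha<1$, and $\gamma=\alpha+2s$. In the Dirichlet case, also $f=0$ on $I\times(O\cap\partial\Omega)$.*

*Then, with $\|f\|$ the norm in (a) or (b),*
$$\|u\|_{\mathcal C^\gamma(J\times K)}\le CM,\qquad M:=\|u\|_{L^2(\mathbb R\times\Omega)}+\|f\|.$$

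Here and below, $C$ depends only on $n$, the exponents, $\delta,\Omega,O,K$, the ellipticity constants, and the moduli of continuity of $A$ and of the normal near $K$.

If $f$ does not vanish on a Dirichlet boundary, then $u$ has a singular part, which we give explicitly. Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,\delta/4]$ and $\chi=0$ on $[\delta/2,\infty)$. Put
$$k(\tau)=\frac{\chi(\tau)\tau^{s-1}}{\Gamma(s)}\mathbf 1_{\tau>0},\qquad E(\tau,\xi)=\frac1{\sqrt{\pi\tau}}\int_0^\xi e^{-y^2/4\tau}\,dy,$$
$$\psi_s(\xi)=\frac{\Gamma(\frac12-s)}{4^s\sqrt\pi\,\Gamma(1+s)}\,\xi^{2s}\quad(s\ne\tfrac12),\qquad \psi_{1/2}(\xi)=\frac2\pi\,\xi\log\frac1\xi .$$

Extend $f\in\mathcal C^\alpha$ to $\mathbb R^{1+n}$ with comparable norm. Let $f_\tau$ be its mollification at scale $\tau$ in $t$ and $\sqrt\tau$ in $x$.

When $A\in C^\beta(\overline\Omega)$ and $\partial\Omega$ is $C^{1,\beta}$, fix $\rho\in C^{1,\beta}(\overline\Omega)$ comparable to $d$, with $A\nabla\rho\cdot\nabla\rho=1$ on $\partial\Omega$. Such a function is constructed in Section 5.

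**Theorem 2.** *In the Dirichlet case, let $f\in\mathcal C^\alpha(I\times\Omega)$, $0<\alpha<1$, and $\gamma=\alpha+2s\in(0,2)\setminus\{1\}$. Let $A\in C^\beta(\overline\Omega)$ and $\partial\Omega\in C^{1,\beta}$, where*
$$\beta=\alpha\ \text{ if }s<\tfrac12,\qquad \alpha<\beta<1\ \text{ if }s=\tfrac12,\qquad \beta=\gamma-1\ \text{ if }s>\tfrac12. \tag{1}$$
*Define*
$$S(t,x)=\int_0^\infty k(\tau)\,E(\tau,\rho(x))\,f_\tau(t,x)\,d\tau.$$
*Then $u=S+v$ on $J\times\Omega$, where*
$$\|v\|_{\mathcal C^\gamma(J\times\overline\Omega)}\le CM,\qquad |S-f\,\psi_s(\rho)|\le CM\rho^{\min(\gamma,1)}. \tag{2}$$
*Moreover, for each $(t_0,x_0)\in J\times\partial\Omega$ there is $\mu$ with $|\mu|\le CM$, and $\mu=0$ if $\gamma<1$, such that on $J\times\Omega$*
$$\big|u(t,x)-f(t_0,x_0)\psi_s(\rho(x))-\mu\rho(x)\big|\le CM\big(|t-t_0|^{1/2}+|x-x_0|\big)^\gamma. \tag{3}$$

These statements cover all six main theorems of [BS].

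| Result in [BS] | Here |
|---|---|
| Theorems 1.1, 1.2 (interior) | Theorem 1(b), (a) with $O\Subset\Omega$ |
| Theorem 1.3 (Dirichlet, general Hölder $f$) | Theorem 2 |
| Theorems 1.4, 1.5 (Dirichlet with $f=0$ on the boundary; Neumann) | Theorem 1(b) with $O=\mathbb R^n$, $K=\overline\Omega$ |
| Theorem 1.6 (global, $f\in L^p$) | Theorem 1(a) with $O=\mathbb R^n$, $K=\overline\Omega$ |

Theorem 1.3 of [BS] is written as $u\sim d^{2s}+v$, $u\sim d|\log d|+v$ or $u\sim d+v$. Its precise form there is the boundary expansion of their Theorem 7.1, and (3) is that expansion in the supremum norm. For $s\le\frac12$, (2) shows that $|S|$ is comparable to $d^{2s}$ or $d|\log d|$ near boundary points where $f\neq0$. For $s>\frac12$ we have $\rho\in\mathcal C^\gamma$, and moving $C(1+M)\rho$ from $v$ to $S$ makes $S$ comparable to $d$.

The printed global statements in [BS] need two corrections, which are built into ours.

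1. One must stay away from the initial time $T_1$. Equivalently, one obtains estimates on $\overline{I\times\Omega}$ by imposing the hypothesis on $f$ on a slightly longer interval.
2. Theorem 1.6(ii) there omits the hypothesis on $\partial\Omega$.

Section 6 shows that the uncorrected statements are false.

### 1.4 What is new

The main contribution is the proof. Simply inserting regularity estimates for the heat kernel into the formula for $H^{-s}f$ loses a logarithm when $A$ is only $C^{\gamma-1}$. We use no Hölder estimate for the heat kernel. Instead, we mollify $k$, which produces approximations of $u$ for which $\partial_t$ and $L$ are controlled separately. One elliptic iteration then handles every case.

There are three small by-products: the explicit formula for $S$, the range $s<\frac12$, $\alpha+2s>1$ in Theorem 2, and the weaker norm $\|u\|_{L^2}$ in $M$.

The individual devices are classical. The semigroup formula appears in [ST, BS], and smoothing along a semigroup comes from interpolation theory [K]. The iteration follows Campanato's method. The weighted energy estimate in Lemma 3 is as in [Gr], and reflection in conormal coordinates is as in [AE].

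Besides textbook facts (the Caccioppoli and Poincaré inequalities, and interior estimates for harmonic functions), we quote two results.

**(G) Gaussian upper bounds** ([D, §3.2], [O, Chapter 6]). For bounded measurable $A$ and either boundary condition, the kernel $W_\tau$ of $P_\tau$ satisfies
$$|W_\tau(x,y)|+\tau|\partial_\tau W_\tau(x,y)|\le C\tau^{-n/2}e^{-c|x-y|^2/\tau},\qquad 0<\tau\le1.$$

**(C) Campanato's theorem** [C]. Let $\gamma\in(0,2)\setminus\{1\}$ and $|\phi|\le1$ on a ball $B_{3R}\subset\mathbb R^n$. Suppose that on every $B_r(z)$ with $z\in B_{2R}$ and $r\le r_0\le R$, the function $\phi$ is within $r^\gamma$, in root mean square, of a polynomial of degree at most $\lfloor\gamma\rfloor$. Then $\|\phi\|_{C^\gamma(B_R)}\le C(n,\gamma,r_0,R)$. Here $C^\gamma$ means $C^{1,\gamma-1}$ if $\gamma>1$.

By linearity, we assume $M\le1$ from now on.

## 2. The semigroup

**Lemma 3.** *For $0<\tau\le1$, $2\le p\le\infty$ and $0<\alpha\le1$,*
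$$\|P_\tau\phi\|_\infty+\tau\|LP_\tau\phi\|_\infty\le C\tau^{-n/(2p)}\|\phi\|_p, \tag{4}$$
$$\|P_\tau\operatorname{div}F\|_\infty+\tau\|LP_\tau\operatorname{div}F\|_\infty\le C\tau^{-1/2}\|F\|_\infty, \tag{5}$$
$$|P_\tau\phi-\phi|+\tau|LP_\tau\phi|\le C\tau^{\alpha/2}\big([\phi]_{C^\alpha(\Omega)}+|\phi|\,d^{-\alpha}\big)\quad\text{in }\Omega. \tag{6}$$
*In the Neumann case the term $|\phi|d^{-\alpha}$ can be omitted.*

*Proof.* Estimate (4) follows from (G) and Hölder's inequality.

For (5), fix $x$. Put $w=W_\tau(x,\cdot)\in V$ and $\varpi(y)=e^{2|x-y|/\sqrt\tau}$. Test $Lw=-\partial_\tau w$ with $w\varpi$ and use (G):
$$\int|\nabla w|^2\varpi\le C\int\big(|w\,\partial_\tau w|+\tau^{-1}w^2\big)\varpi\le C\tau^{-1-n/2}.$$
Since $\int\varpi^{-1}\le C\tau^{n/2}$, Cauchy–Schwarz gives $\int|\nabla w|\le C\tau^{-1/2}$. This bounds $P_\tau\operatorname{div}F(x)=-\int F\cdot\nabla w$. For the second term in (5), write $LP_\tau=LP_{\tau/2}P_{\tau/2}$ and use (4).

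For (6), let $D_\tau$ be either $P_\tau-\mathrm{Id}$ or $\tau LP_\tau$. By (G),
$$|D_\tau\phi-\phi\,D_\tau1|\le C\tau^{\alpha/2}[\phi]_{C^\alpha}. \tag{7}$$
In the Neumann case $D_\tau1=0$, and we are done.

In the Dirichlet case $d\in V$, so (5) gives $|LP_\tau d|=|P_\tau\operatorname{div}(A\nabla d)|\le C\tau^{-1/2}$. Integrating in $\tau$, we get $|D_\tau d|\le C\sqrt\tau$ for both choices of $D_\tau$. Now (7) with $\phi=d$ and exponent $1$, together with (4), yields
$$|D_\tau1|\le C\min(1,\sqrt\tau/d)\le C\tau^{\alpha/2}d^{-\alpha}.$$
Inserting this in (7) proves (6). ∎

**Lemma 4.** *On $J\times\Omega$,*
$$u(t)=u_\infty(t)+\int_0^\delta k(\tau)P_\tau f(t-\tau)\,d\tau,$$
*where $u_\infty\in C^1(\mathbb R;V)$ and $|u_\infty|+|\partial_tu_\infty|+|Lu_\infty|\le C$.*

*Proof.* Put $\zeta(z)=1-z^s\int_0^\infty k(\tau)e^{-\tau z}d\tau$ and $u_\infty=\zeta(H)u$. Then
$$(u-u_\infty)_j=(ke^{-\lambda_j\,\cdot})*(\partial_t+\lambda_j)^su_j.$$
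Since $\operatorname{supp}k\subset[0,\delta/2]$, the values of this convolution on $J$ involve only the equation on $I$. This gives the formula.

The function $\kappa=(1-\chi)\tau^{s-1}/\Gamma(s)$ is smooth and vanishes for $\tau\le\delta/4$, and $\kappa'''\in L^1$. For $\operatorname{Re}z>0$, the Gamma integral and integration by parts give
$$\zeta(z)=z^s\int_0^\infty\kappa\, e^{-\tau z}d\tau=z^{s-3}\int_0^\infty\kappa'''e^{-\tau z}d\tau.$$
As $\zeta$ is continuous on $\operatorname{Re}z\ge0$, it follows that $|\zeta(z)|\le C(1+|z|)^{-2}e^{-\delta\operatorname{Re}z/4}$ there.

By Plancherel, $u_\infty=P_{\delta/4}\tilde u$, where $\tilde u$, $\partial_t\tilde u$ and $L\tilde u$ have norm at most $C$ in $H^1(\mathbb R;L^2)\subset C_b(\mathbb R;L^2)$. Now apply (4) with $p=2$. ∎

## 3. A criterion for Hölder regularity

**Proposition 5.** *Let $\gamma,A,\Omega,O,K$ be as in Theorem 1, and let $|v|\le1$ on $J\times(O\cap\Omega)$. Suppose that for each $0<r\le r_*$ there is $g_r\in C^1(J;L^2(\Omega))$ such that, for every $t\in J$, we have $g_r(t)\in V$ and*
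$$Lg_r=h_r+\operatorname{div}F_r$$
*for some $h_r(t),F_r(t)\in L^2(\Omega)$, with*
$$|v-g_r|+r^2|\partial_tg_r|+r^2|h_r|+r|F_r|\le r^\gamma\quad\text{in }O\cap\Omega. \tag{8}$$
*Then $\|v\|_{\mathcal C^\gamma(J\times K)}\le C$, where $C$ also depends on $r_*$. In the Dirichlet case, $v=0$ on $J\times(K\cap\partial\Omega)$.*

*Proof.* By a finite covering, it suffices to work near one point of $K$. Steps 1 and 2 take place in a ball $B_{3R}\Subset O\cap\Omega$ and use the equation only there.

**Step 1: regularity in space.** Fix $t\in J$ and $z\in B_{2R}$, and let $r\le\min(r_*,R)$. Let $m=\lfloor\gamma\rfloor$, let $\omega$ be the modulus of continuity of $A$, and let $\|\cdot\|_r$ be the root mean square on $B_r(z)$. Given a polynomial $\ell$ of degree at most $m$, put
$$e=r^{-\gamma}\|v-\ell\|_r,\qquad b=1+|\nabla\ell|.$$

The function $G=g_r-\ell$ satisfies $\|G\|_r\le(e+1)r^\gamma$ and
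$$LG=h_r+\operatorname{div}\tilde F,\qquad \tilde F=F_r+(A-A(z))\nabla\ell.$$
We have $r|\tilde F|\le Cbr^\gamma$, because $\nabla\ell=0$ if $m=0$ and $\omega(r)\le Cr^{\gamma-1}$ if $m=1$. Caccioppoli's inequality gives
$$r\|\nabla G\|_{r/2}\le C(e+b)r^\gamma.$$

Let $q$ solve $\operatorname{div}(A(z)\nabla q)=0$ with $q-G\in H_0^1(B_{r/2}(z))$. Then
$$-\operatorname{div}\big(A(z)\nabla(G-q)\big)=h_r+\operatorname{div}\big(\tilde F+(A-A(z))\nabla G\big).$$
Testing with $G-q$ and using Poincaré's inequality, we obtain
$$\|G-q\|_{r/2}\le C(\omega(r)e+b)r^\gamma,\qquad\text{hence}\qquad \|q\|_{r/2}\le C(e+b)r^\gamma.$$

Let $T$ be the Taylor polynomial of $q$ at $z$ of degree $m$. After a linear change of variables $q$ is harmonic. So for $0<\theta\le\frac14$,
$$\|q-T\|_{\theta r}\le C\theta^{m+1}(e+b)r^\gamma,\qquad|\nabla T|\le C(e+b)r^{\gamma-1}.$$
Since $v-\ell-T=(v-g_r)+(G-q)+(q-T)$,
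$$(\theta r)^{-\gamma}\|v-\ell-T\|_{\theta r}\le C\big(\theta^{m+1-\gamma}+\theta^{-\gamma-n/2}\omega(r)\big)e+C\theta^{-\gamma-n/2}b.$$

Choose $\theta$, and then $r_0$, so that the coefficient of $e$ is at most $\frac12$ for $r\le r_0$. Start from $(r,\ell)=(r_0,0)$ and iterate $(r,\ell)\mapsto(\theta r,\ell+T)$. At the radii $r_j=\theta^jr_0$ we get
$$e_{j+1}\le\tfrac12e_j+C_1b_j,\qquad b_{j+1}\le b_j+C_1r_j^{\gamma-1}(e_j+b_j).$$

If $m=0$, then $b_j=1$, so $e_j\le C$. If $m=1$, then $Y_j=\max(e_j,2C_1b_j)$ satisfies $Y_{j+1}\le(1+Cr_j^{\gamma-1})Y_j$. Since $\sum r_j^{\gamma-1}<\infty$, again $e_j\le C$. By (C),
$$\|v(t)\|_{C^\gamma(B_R)}\le C\quad\text{for all }t\in J.$$

**Step 2: regularity in time.** Let $r=|t-t'|^{1/2}\le r_0/2$ and $w=v(t)-v(t')$. By (8), $|w|\le3r^\gamma$. If $\gamma>1$, Taylor's formula and Step 1 give, for $x\in B_{R/2}$,
$$r|\partial_iw(x)|\le|w(x+r\mathbf e_i)-w(x)|+Cr^\gamma\le Cr^\gamma.$$
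Larger time differences are covered by the supremum bounds. Hence $\|v\|_{\mathcal C^\gamma(J\times B_{R/2})}\le C$.

**Step 3: the boundary.** We reduce to the interior case by reflection. Call a function *regular* if it is continuous (when $\gamma<1$) or $C^{\gamma-1}$ (when $\gamma>1$).

Near a point $X(0)\in K\cap\partial\Omega$, parametrize $\partial\Omega$ as a graph $y'\mapsto X(y')$. Let $\nu$ be the inner unit normal, and let $N(y')$ be the value of $A\nu/(A\nu\cdot\nu)^{1/2}$ at $X(y')$. With a mollifier $\eta$ on $\mathbb R^{n-1}$, put
$$\Phi(y)=X(y')+y_n\int N(y'-y_n\xi)\eta(\xi)\,d\xi.$$
(For $n=1$ this means $\Phi(y)=X+yN$.) Integrating by parts, first for smooth $N$ and then by approximation, we find
$$\partial_i\Phi=\partial_iX+\int N(y'-y_n\xi)\,\partial_i\eta\,d\xi\quad(i<n),$$
$$\partial_n\Phi=\int N(y'-y_n\xi)\big(\eta-\operatorname{div}(\xi\eta)\big)\,d\xi.$$
So $D\Phi$ is regular, and on $\{y_n=0\}$ we have $\partial_i\Phi=\partial_iX$ and $\partial_n\Phi=N$. Since $N\cdot\nu>0$, the map $\Phi$ is a diffeomorphism on a small ball $B$ centred at $0$. It takes the upper half $B^+$ onto $\Omega\cap\Phi(B)$.

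In these coordinates the equation keeps its form, and (8) holds up to a constant factor. The new coefficient matrix
$$\tilde A=|\det D\Phi|\,D\Phi^{-1}(A\circ\Phi)D\Phi^{-T}$$
is regular. On $\{y_n=0\}$, the vector $D\Phi^{-T}\mathbf e_n$ is parallel to $\nu$, and $A\nu$ is parallel to $D\Phi\,\mathbf e_n$. Hence $\tilde A\mathbf e_n$ is parallel to $\mathbf e_n$ there. Being symmetric, $\tilde A$ therefore commutes on $\{y_n=0\}$ with the reflection $\mathcal R(y',y_n)=(y',-y_n)$. So the extension $\tilde A(y)=\mathcal R\tilde A(\mathcal Ry)\mathcal R$ is regular on all of $B$.

Take the sign $-$ in the Dirichlet case and $+$ in the Neumann case. Extend the transformed $v,g_r,h_r$ by the rule $w(y)=\pm w(\mathcal Ry)$, and extend $F_r$ by $F_r(y)=\pm\mathcal RF_r(\mathcal Ry)$. Then $g_r\in H^1(B)$. The equation holds in $B$, because testing it with $\psi\in C_c^\infty(B)$ amounts to testing on $B^+$ with the admissible function $\psi\pm\psi\circ\mathcal R$.

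Steps 1 and 2 now apply in $B$, and composition with $\Phi^{-1}$ preserves $\mathcal C^\gamma$. In the Dirichlet case the extension of $v$ is odd and continuous, so it vanishes on $\{y_n=0\}$. ∎

## 4. Proof of Theorem 1

Fix $\eta\in C_c^\infty(1,2)$ with $\int\eta=1$. For $r^2\le\delta/4$ put
$$k_r(\tau)=\int k(\tau-r^2\sigma)\eta(\sigma)\,d\sigma.$$
Then $k_r\in C_c^\infty(r^2,\delta)$ and $\int(k-k_r)=\int k_r'=0$. Moreover,
$$|k-k_r|+r^2|k_r'|+\frac{r^2}{\tau}|k_r|\le C\tau^{s-1}\min\Big(1,\frac{r^2}\tau\Big). \tag{9}$$
For $\tau\ge4r^2$, this follows from $|k|+\tau|k'|\le C\tau^{s-1}$. For $r^2\le\tau\le4r^2$, it follows from $|k_r|+r^2|k_r'|\le Cr^{-2}\int_0^{4r^2}k\le Cr^{2s-2}$. For $\tau<r^2$ we have $k_r=0$.

Let $U(\tau,\sigma)=P_\tau f(\sigma)$, and let $\dot U$ denote the derivative in the first variable. Put
$$v(t)=u_\infty(t)+\int k(\tau)U(\tau,t-\tau)\,d\tau,\qquad g_r(t)=u_\infty(t)+\int k_r(\tau)U(\tau,t-\tau)\,d\tau. \tag{10}$$
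By Lemma 4, $v=u$. We record the next identities for a general $V$-valued $U$, since Section 5 uses them again. For any function $c=c(t,x)$, with $U$ evaluated at $(\tau,t-\tau)$,
$$\begin{aligned}
v-g_r&=\int(k-k_r)(U-c)\,d\tau,\\
\partial_tg_r&=\partial_tu_\infty+\int\big(k_r'\,(U-c)+k_r\dot U\big)\,d\tau,\\
Lg_r&=h_r+\int k_r\,(\dot U+LU)\,d\tau,\qquad h_r:=Lu_\infty-\int k_r\dot U\,d\tau.
\end{aligned} \tag{11}$$
For the second identity, substitute $\sigma=t-\tau$ before differentiating. Set $\Theta=|U-c|+\tau|\dot U|$. Then (9) and Lemma 4 give
$$|v-g_r|+r^2|\partial_tg_r|+r^2|h_r|\le Cr^2+C\int_0^\delta\tau^{s-1}\min\Big(1,\frac{r^2}\tau\Big)\Theta\,d\tau. \tag{12}$$

For $U=P_\tau f(\sigma)$ we have $\dot U+LU=0$, so $Lg_r=h_r$. It remains to bound the integral in (12).

**Case (a).** Take $c=0$. By (4), $\Theta\le C\tau^{-n/(2p)}\|f(t-\tau)\|_p$. Since $s-1-\frac n{2p}=\frac\gamma2-\frac1{p'}$, Hölder's inequality bounds the integral by
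$$C\Big(\int_0^\infty\big[\tau^{\gamma/2}\min(1,r^2/\tau)\big]^{p'}\frac{d\tau}\tau\Big)^{1/p'}=Cr^\gamma.$$

**Case (b).** Take $c=f(t,x)$, and replace $O$ by an open set $O'$ with $K\subset O'\Subset O$. In the Dirichlet case, $|f|\le Cd^\alpha$ on $I\times(O'\cap\Omega)$. Indeed, for $x\in O'\cap\Omega$, either a nearest boundary point lies in $O$ or $d(x)$ is bounded below.

By (6) and the time regularity of $f$, we get $\Theta\le C\tau^{\alpha/2}$ in $O'\cap\Omega$. So the integral is at most
$$C\int_0^\infty\tau^{\gamma/2-1}\min(1,r^2/\tau)\,d\tau=Cr^\gamma.$$

In both cases the same bounds on $U$, inserted in (10), give $|u|\le C$. Proposition 5, applied to $u/C$ with $F_r=0$, proves Theorem 1. ∎

## 5. Proof of Theorem 2

**The function $\rho$.** The charts of Step 3 are now $C^{1,\beta}$. The last component of $\Phi^{-1}$ is positive in $\Omega$. On $\partial\Omega$ it vanishes and has gradient $\nu/(N\cdot\nu)=\nu/(A\nu\cdot\nu)^{1/2}$. Patch these components, together with the constant $1$ away from the boundary, by a smooth partition of unity. The result is a function $\rho$ with the required properties.

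Condition (1) implies $\beta\ge\max(\alpha,\gamma-1)$ and
$$r^{1+\beta}\int_{r^2}^1\tau^{s-3/2}\,d\tau\le Cr^\gamma\qquad(0<r\le1). \tag{13}$$

We apply (10)–(12) with $c=0$ and
$$U(\tau,\sigma)=P_\tau f(\sigma)-Q_\tau,\qquad Q_\tau=E(\tau,\rho)\,\phi_\tau,\qquad\phi_\tau=f_\tau(\sigma+\tau,\cdot).$$
Here $Q_\tau\in H_0^1(\Omega)$, and the function $v$ in (10) is exactly $u-S$. All estimates below are uniform in $\sigma\in I$.

**Step 1: $Q_\tau$ almost solves the heat equation.** Primes denote $\xi$-derivatives of $E$, evaluated at $\xi=\rho(x)$. We have $\partial_\tau E=E''$ and, for $0<\tau\le1$,
$$|E|+|\phi_\tau|\le C,\qquad|E^{(j)}|\le C_j\tau^{-j/2}e^{-\rho^2/8\tau}\quad(j\ge1),$$
$$|\partial_\tau^i\nabla^j\phi_\tau|\le C_{ij}\tau^{\alpha/2-i-j/2}\quad(i+j\ge1).$$

Let $b=A\nabla\rho$. Extend $A$ and $b$ to $C^\beta(\mathbb R^n)$, and let $A_\varepsilon,b_\varepsilon$ be their mollifications at a scale $\varepsilon\le\sqrt\tau$. Then
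$$|A_\varepsilon-A|+|b_\varepsilon-b|+\varepsilon|\nabla A_\varepsilon|+\varepsilon|\nabla b_\varepsilon|\le C\varepsilon^\beta.$$
Since $b\cdot\nabla\rho=1$ on $\partial\Omega$, we also have $|1-b_\varepsilon\cdot\nabla\rho|\le C(\rho^\beta+\varepsilon^\beta)$.

In $A\nabla Q_\tau=E'\phi_\tau b+EA\nabla\phi_\tau$, add and subtract the mollified coefficients. This gives
$$(\partial_\tau+L)Q_\tau=h+\operatorname{div}F,$$
where
$$\begin{aligned}
F&=E'\phi_\tau(b_\varepsilon-b)+E\,(A_\varepsilon-A)\nabla\phi_\tau,\\
h&=E''\phi_\tau(1-b_\varepsilon\cdot\nabla\rho)-E'\big(\operatorname{div}(\phi_\tau b_\varepsilon)+A_\varepsilon\nabla\phi_\tau\cdot\nabla\rho\big)+E\big(\partial_\tau\phi_\tau-\operatorname{div}(A_\varepsilon\nabla\phi_\tau)\big).
\end{aligned}$$
The bounds above, together with $\rho^\beta|E''|\le C\tau^{\beta/2-1}$ and $\beta\ge\alpha$, yield
$$|h|\le C\big(\tau^{\alpha/2-1}+\varepsilon^{\beta-1}\tau^{-1/2}\big),\qquad|F|\le C\varepsilon^\beta\tau^{-1/2}. \tag{14}$$
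We use this twice, with different choices of $\varepsilon$.

**Step 2: the choice $\varepsilon=\sqrt\tau$.** Call the resulting functions $h^\tau$ and $F^\tau$. Each factor in the formulas for $h$ and $F$ obeys a bound of the same form after applying $\tau\partial_\tau$. For the mollified coefficients, this is because $\tau\partial_\tau=\frac12\varepsilon\partial_\varepsilon$ replaces the mollifier by a smooth kernel of mean zero at the same scale. Hence
$$|h^\tau|+\tau|\partial_\tau h^\tau|\le C\tau^{\alpha/2-1},\qquad|F^\tau|+\tau|\partial_\tau F^\tau|\le C\tau^{(\alpha-1)/2}.$$

Since $Q_\tau\to f(\sigma)$ in $L^2$ as $\tau\to0$, Duhamel's formula gives
$$U(\tau,\sigma)=-\tau\int_0^1P_{(1-\theta)\tau}\big(h^{\theta\tau}+\operatorname{div}F^{\theta\tau}\big)\,d\theta.$$
Note that $\tau\partial_\tau P_{(1-\theta)\tau}=-(1-\theta)\tau LP_{(1-\theta)\tau}$. So (4) with $p=\infty$ and (5) apply both to this formula and to its derivative. They give
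$$\Theta=|U|+\tau|\dot U|\le C\tau^{\alpha/2}\int_0^1\big(\theta^{\alpha/2-1}+(1-\theta)^{-1/2}\theta^{(\alpha-1)/2}\big)\,d\theta\le C\tau^{\alpha/2}.$$
As in Case (b), it follows that $|v|\le C$ and that the right side of (12) is at most $Cr^\gamma$.

**Step 3: the choice $\varepsilon=r$.** This is allowed on $\operatorname{supp}k_r\subset(r^2,\delta)$. Since $\dot U+LU=-(h+\operatorname{div}F)$, the remaining term in (11) is
$$\int k_r(\dot U+LU)\,d\tau=\bar h+\operatorname{div}\bar F,\qquad \bar h=-\int k_rh\,d\tau,\quad \bar F=-\int k_rF\,d\tau.$$
By (9), (14) and (13),
$$r^2|\bar h|+r|\bar F|\le C\int_{r^2}^1\tau^{s-1}\big(r^2\tau^{\alpha/2-1}+r^{1+\beta}\tau^{-1/2}\big)\,d\tau\le Cr^\gamma.$$
Proposition 5 now gives $\|v\|_{\mathcal C^\gamma(J\times\overline\Omega)}\le C$ and $v=0$ on $J\times\partial\Omega$.

**Step 4: asymptotics of $S$.** What remains is calculus. With $y=\rho/\sqrt\tau$,
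$$0\le E\le\min(1,y),\qquad|E-y/\sqrt\pi|\le C\min(y,y^3). \tag{15}$$

Let $w(\xi)=\int k(\tau)E(\tau,\xi)\,d\tau$. We have $E''=-\frac{\xi}{2\sqrt\pi}\tau^{-3/2}e^{-\xi^2/4\tau}$, so removing the cutoff $\chi$ changes $w''$ by $O(\xi)$. The Gamma integral then gives
$$w''(\xi)=-\frac{4^{1-s}\Gamma(\frac32-s)}{\sqrt\pi\,\Gamma(s)}\,\xi^{2s-2}+O(\xi)=\psi_s''(\xi)+O(\xi).$$
Since $w(0+)=\psi_s(0+)=0$, there is a constant $c_0$ with
$$w(\xi)=\psi_s(\xi)+c_0\xi+O(\xi^3). \tag{16}$$

From $|f_\tau-f|\le C\tau^{\alpha/2}$ and (15),
$$|S-f\,w(\rho)|\le C\int_0^1\tau^{\gamma/2-1}\min(1,y)\,d\tau\le C\rho^{\min(\gamma,1)}.$$
With (16), this completes the proof of (2).

For (3), put $r=|t-t_0|^{1/2}+|x-x_0|$, so that $\rho=\rho(x)\le Cr$. Let $a(\tau)=f_\tau(t_0,x_0)-f(t_0,x_0)$, which is $O(\tau^{\alpha/2})$. Then
$$u(t,x)=f(t_0,x_0)\,w(\rho)+\int kE\,a\,d\tau+\int kE\,\big(f_\tau(t,x)-f_\tau(t_0,x_0)\big)\,d\tau+v(t,x).$$
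We treat the four terms in turn.

- The first is described by (16). If $\gamma<1$, the term $c_0\rho$ is $O(r^\gamma)$.
- By (15), the second is $O(\rho^\gamma)$ if $\gamma<1$. If $\gamma>1$, it equals $\mu_1\rho+O(\rho^\gamma)$, where $\mu_1=\int k\,a\,(\pi\tau)^{-1/2}d\tau$ is bounded.
- In the third, the difference of the values of $f_\tau$ is $O(r^\alpha)$ for $\tau\le r^2$, and $O(r\tau^{(\alpha-1)/2})$ for $\tau\ge r^2$. By (15), the term is at most $Cr^{\alpha+2s}+Cr^2\int_{r^2}^\infty\tau^{\gamma/2-2}d\tau\le Cr^\gamma$.
- Since $v$ vanishes on the boundary, the fourth is $O(r^\gamma)$ if $\gamma<1$. If $\gamma>1$, then $\nabla v(t_0,x_0)=\mu_2\nabla\rho(x_0)$ with $|\mu_2|\le C$. As $v$ and $\rho$ lie in $\mathcal C^\gamma$, we get $v(t,x)=\mu_2\rho+O(r^\gamma)$.

Adding the four terms proves (3). ∎

## 6. The two corrections are necessary

Let $A$ be the identity, and let $\varphi$ be an eigenfunction of $L$ with eigenvalue $\lambda>0$.

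**The initial time.** Let $\Omega$ be smooth and $0<b<s/2$. Put
$$f=(T_1-t)^{-b}\,\mathbf 1_{(T_1-1,T_1)}(t)\,\varphi(x).$$
Then $f\in L^2(\mathbb R\times\Omega)$, and $f=0$ on $I\times\Omega$. For $h\ge0$, the solution $u=H^{-s}f\in\operatorname{Dom}(H^s)$ is
$$u(T_1+h,x)=\frac{\varphi(x)}{\Gamma(s)}\int_0^1(h+\sigma)^{s-1}e^{-\lambda(h+\sigma)}\sigma^{-b}\,d\sigma.$$
The integrand decreases in $h$. For small $h$, the range $\sigma<h$ alone gives
$$|u(T_1+h,x)-u(T_1,x)|\ge ch^{s-b}|\varphi(x)|.$$
So $u\notin\mathcal C^\gamma(\overline{I\times\Omega})$ for $\gamma>2s-2b$. This rules out estimates up to $t=T_1$, both for Hölder data and for $L^p$ data with large $p$.

**The boundary in [BS, Theorem 1.6(ii)].** Let $\Omega$ be a planar circular sector with opening in $(\pi,2\pi)$, and let $\varphi$ be its first Dirichlet eigenfunction. For $0\ne\psi\in C_c^\infty(I)$, the function $u=\psi(t)\varphi(x)$ has bounded $H^su$. However, $\nabla u$ is unbounded at the vertex. So a Lipschitz boundary does not suffice.
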